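\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\renewcommand{\restriction}{\mathbin\upharpoonright}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Ult}{\mathrm{Ult}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\supp}{supp}
\newcommand{\forces}{\mathrel{\Vdash}}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\cC}{\mathcal C}
\newcommand{\tup}[1]{\langle#1\rangle}

\title[Generic absoluteness without forcing Choice]{Generic Absoluteness for the Chang Model\\ without Forcing Choice}
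\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E25; Secondary 03E55, 03E57}
\keywords{Dependent Choice, generic absoluteness, the Chang model, stationary tower}

\begin{document}
\begin{abstract}
Asper\'o and Karagila proved in $\ZF+\DC$ that if the supercompact cardinals form a stationary class, then no $\DC$-preserving forcing changes the theory of the Chang model. They force the Axiom of Choice over a rank-initial segment of the universe, and then apply Woodin's absoluteness theorem for $\ZFC$. We give a direct proof which uses neither step. It rests on one change to the countable stationary tower: countable sets are replaced by countable functions, whose values store the witnesses needed for {\L}o\'s's Theorem. Two supercompact cardinals above the forcing suffice.
\end{abstract}
\maketitle

\section{Introduction}
Large cardinals put the theory of the Chang model, and with it most of analysis, beyond the reach of forcing. This is a theorem of Woodin in $\ZFC$ (see \cite{Woodin:1988,Larson}). Since analysis rarely calls for more than Dependent Choice ($\DC$), one would like this explanation of its stability to call for no more than that either.

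Asper\'o and Karagila showed that it does not. Assuming $\ZF+\DC$ and that every closed unbounded class contains a supercompact cardinal, they proved that the theory of the Chang model, with real parameters, is the same in $V$ as in any set-generic extension satisfying $\DC$. Assuming this only for $\Pi_2$-definable classes, they obtained the conclusion for the $\Sigma_2$-theory (Theorems~8.6 and~8.5 in \cite{AK}).\footnote{Proposition~7.2 in \cite{AK} shows that $\DC$ cannot be omitted in the extension.}

Their proof is a reduction to two substantial results of Woodin. The first is an Easton iteration of collapses which forces the Axiom of Choice below a supercompact cardinal, and which must also preserve the smaller supercompact cardinals (Lemma~8.1 in \cite{AK}, based on Theorem~226 in \cite{Woodin:2010}). The second is the $\ZFC$ theorem itself. The iteration then has to be absorbed into a Levy collapse. As explained in Section~9 of \cite{AK}, the reason for this detour is {\L}o\'s's Theorem for generic ultrapowers.\footnote{For arbitrary generic ultrapowers, {\L}o\'s's Theorem is equivalent to the Axiom of Choice (Proposition~3.2 in \cite{Usuba:Los}).}

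We remove the detour. In the countable stationary tower one proves {\L}o\'s's Theorem by choosing a witness for each member of a stationary set. Instead of choosing, we keep all the pairs consisting of a member and a witness for it, and regard the set of these pairs as a stronger condition. With this change the stationary tower argument can be carried out in $\ZF+\DC$. What remains, then, is one proof of the kind which the $\ZFC$ theorem requires on its own, and we give it in full. There is no iteration, no large cardinal has to survive anything but small forcing, and no theorem about towers or generic absoluteness is quoted. The hypothesis is weaker as well: a proper class of supercompact cardinals gives absoluteness of the whole theory (Theorem~\ref{thm:main}).

Much of the argument adapts earlier ideas. The tower and the overall plan are Woodin's \cite{Woodin:1988,Larson}, and the method of catching dense sets by enlarging a countable model goes back to Foreman, Magidor and Shelah \cite{FMS}. Adding witnesses generically in order to repair {\L}o\'s's Theorem is the idea behind Spector's extended ultrapowers \cite{Spector}. Lemma~\ref{lem:small} is a form of Usuba's L\"owenheim--Skolem property \cite{Usuba:LS}, which Schlutzenberg used to obtain {\L}o\'s's Theorem for extenders \cite{Schlutzenberg}. Our notion of stationarity resembles a normal filter defined in Section~3 of \cite{Usuba:note}. Lemma~\ref{lem:solovay} is a version for $\ZF$ of a well-known lemma of Woodin (see \cite{BagariaBosch}). Our contribution is to build the witnesses into the tower, and to show that dense sets can still be caught without Skolem functions.

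\subsection{The basic notation}
Our base theory is $\ZF$, and we write $q\leq p$ when $q$ is the stronger condition. The Chang model is $\cC=L(\mathcal P_{\omega_1}(\Ord))$. Two transitive models with the same $\omega$-sequences of ordinals have the same Chang model. Statements about elementarity between proper classes are schemes.

Finite sets count as countable, and $X\prec T$ abbreviates $(X,\in)\prec(T,\in)$. Under $\DC$, countable unions of countable sets are countable, and every countable subset of an infinite set $T$ is contained in a countable $X\prec T$. We often use the fact that if $\lambda>\omega$ is a limit ordinal and $T\in X\prec V_\lambda$ is infinite, then $X\cap T\prec T$.

\section{Supercompact cardinals}
\begin{definition}[Woodin \cite{Woodin:2010}]\label{def:sc}
A cardinal $\delta$ is \textit{supercompact} if for every $\alpha$ there are $\beta>\alpha$, a transitive set $N$ with $N^{V_\alpha}\subseteq N$, and an elementary $j\colon V_\beta\to N$ with critical point $\delta$ and $j(\delta)>\alpha$.
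\end{definition}

Suppose that $V_\theta$ contains the objects under discussion and reflects the finitely many formulas we use. Taking $\alpha>\theta$ and restricting the embedding to $V_\theta$, we obtain an elementary $j\colon V_\theta\to N$, with $N$ transitive, such that
\begin{itemize}
\item $j$ is the identity on $V_\delta$, $j(\delta)>\theta$, and $V_\theta\subseteq N$;
\item $j\restriction A\in N$ for all $A\in V_\theta$, and $T^\omega\subseteq N$ for all $T\in N$.
\end{itemize}
We call such a map an \textit{embedding for $\delta$}.

\begin{lemma}[$\ZF$]\label{lem:small}
Let $\delta$ be supercompact and $A\in V_\delta$.
\begin{enumerate}
\item Every function $f\colon A\to\delta$ is bounded.
\item If $\tup{S_u\mid u\in A}$ is a family of non-empty sets, then there is a function $e$ into $\bigcup_u S_u$, with $\dom e\in V_\delta$, whose range meets every $S_u$.
\end{enumerate}
\end{lemma}
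\begin{proof}
Let $j\colon V_\theta\to N$ be an embedding for $\delta$. Then $j(f)=f$ is bounded below $j(\delta)$. The image of the family is $\tup{j(S_u)\mid u\in A}$, and $j\restriction\bigcup_uS_u$ is a function in $N$, with domain in $j(V_\delta)$, whose range meets every $j(S_u)$. Both claims follow by elementarity.
\end{proof}

We also need the Levy--Solovay theorem \cite{LevySolovay}, whose proof survives without choice.

\begin{lemma}[$\ZF$]\label{lem:LS}
If $\delta$ is supercompact, $\PP\in V_\delta$, and $G\subseteq\PP$ is $V$-generic, then $\delta$ is supercompact in $V[G]$.
\end{lemma}
\begin{proof}
Recall that $V[G]_\gamma=V_\gamma[G]$ for every limit $\gamma\geq\delta$. Let $\alpha>\delta$ be a limit and let $j\colon V_\beta\to N$ be as in Definition~\ref{def:sc}. Since $N$ is closed under singletons, $\beta$ is a limit too. As $j$ fixes $\PP$ and its elements, $\sigma^G\mapsto j(\sigma)^G$ extends $j$ to an elementary embedding $V[G]_\beta\to N[G]$.

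Suppose that $\dot f^G\colon V_\alpha[G]\to N[G]$. For $p\in\PP$ and a name $\tau\in V_\alpha$, let $F(p,\tau)$ be the set of names $\sigma\in N$ of least name-rank such that $p\forces\dot f(\tau)=\sigma$. If $\sigma_0\in F(p,\tau)$, then $F(p,\tau)$ consists of the names in $N$, of the same name-rank as $\sigma_0$, which $p$ forces to equal $\sigma_0$. So $F(p,\tau)\in N$, and by closure $F\in N$. Hence $\dot f^G=\{\tup{\tau^G,\sigma^G}\mid p\in G,\ \sigma\in F(p,\tau)\}$ has a name in $N$.
\end{proof}

\section{Stationary sets and {\L}o\'s's Theorem}
In this section and the next we assume $\DC$, and $\delta$ is a supercompact cardinal.

\begin{definition}
A \textit{point on $A$} is a function whose domain is a countable subset of $A$. A set $a$ of points on $A$ is \textit{stationary on $A$} if for every infinite $T\supseteq A$ and finite $p\subseteq T$ there are a countable $X\prec T$ and some $x\in a$ such that $p\subseteq X$ and $\dom x=X\cap A$.

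In this case $A=\bigcup_{x\in a}\dom x$, and we write $A=\supp a$. For a point $y$ on any set, $y\in^*a$ means that $y\restriction\supp a\in a$.
\end{definition}

The values of a point play no role in stationarity, which leaves us free to store information in them. By $\DC$, the points on $A$ which are constantly $0$ form a stationary set. If $j\colon V_\theta\to N$ is an embedding for $\delta$, then every stationary set in $V_\theta$ is stationary in $N$, because the required models $X$ belong to $N$ and are countable there.

Call a limit ordinal $\lambda>\omega$ \textit{correct} if, whenever $a,A\in V_\lambda$ and $a$ is a non-stationary set of points on $A$, there is a counterexample $\tup{T,p}$ in $V_\lambda$. By Replacement, the correct ordinals form a closed unbounded class.

\begin{lemma}\label{lem:stat}
Let $a$ be a set of points on $A$.
\begin{enumerate}
\item Suppose that $\lambda$ is correct, $X\prec V_\lambda$ is countable, $a,A\in X$, and $X\cap A=\dom x$ for some $x\in a$. Then $a$ is stationary on $A$.
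\item Suppose that $a$ is stationary on $A$, and $\tup{a_u\mid u\in I}$ is a family of subsets of $a$ such that each $x\in a$ lies in $a_u$ for some $u\in\{0,1\}\cup\dom x$. Then some $a_u$ is stationary on $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Otherwise there is a counterexample $\tup{T,p}\in X$, and it is refuted by $X\cap T$ and $x$.

(2) Take a large correct $\lambda$, a countable $X\prec V_\lambda$ containing $A$ and the family, and $x\in a$ with $\dom x=X\cap A$. Then $x\in a_u$ for some $u\in X$, and (1) applies to $a_u$.
\end{proof}

\begin{definition}
The \textit{tower} $\QQ$ consists of the stationary sets in $V_\delta$. We let $b\leq a$ if $\supp a\subseteq\supp b$ and $y\in^*a$ for all $y\in b$.
\end{definition}

If $f$ is a function with domain $a\in\QQ$ and $y\in^*a$, we write $f(y)$ for $f(y\restriction\supp a)$. Let $H\subseteq\QQ$ be $V$-generic. A property of points, defined in $V$, holds \textit{almost everywhere} (a.e.) if for some $b\in H$ it holds of every point of every condition below $b$. The generic ultrapower $\Ult$ consists of the functions $f\in V$ with $\dom f\in H$, where equality and membership are interpreted almost everywhere. We have the following rules.
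\begin{enumerate}
\item[(A1)] Every $B\in V_\delta$ is contained in $\supp b$ for some $b\in H$. Consequently, a condition $c$ is in $H$ if and only if $y\in^*c$ a.e.
\item[(A2)] If $u\in V_\delta$, then $u\in\dom y$ a.e.
\item[(A3)] If $\vec f\in\Ult$, then either $\varphi(\vec f(y))$ holds a.e.\ or its negation does.
\item[(A4)] If $b\in H$, $R\in V$, and every $y\in b$ has some $u\in\dom y$ with $R(y,u)$, then there is a single $u$ such that $R(y\restriction\supp b,u)$ a.e.
\end{enumerate}
Each follows by density. For (A1), extend a condition $a$ to the set of points $y\in^*a$ on $B\cup\supp a$ which vanish off $\supp a$. For (A2), put $u$ into the support and keep only the points with $u$ in their domain. For (A3) and (A4), apply Lemma~\ref{lem:stat}(2) to an arbitrary condition below the domains of $\vec f$, respectively below $b$.

\begin{lemma}[{\L}o\'s's Theorem]\label{lem:los}
$\Ult\models\varphi(\vec f)$ if and only if $\varphi(\vec f(y))$ holds a.e.
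\end{lemma}
\begin{proof}
We argue by induction on $\varphi$. In view of (A3), all we have to do is to find a witness in $\Ult$ when $\exists w\,\varphi(\vec f(y),w)$ holds a.e. Let $b\in H$ witness this and let $a\leq b$. Apply Lemma~\ref{lem:small} to the sets of witnesses of least rank, to obtain a function $e$ with $\dom e\in V_\delta$ whose range contains a witness for each $x\in a$. Fix $t\in V_\delta\setminus\supp a$ and let
\[a'=\{x\cup\{\tup{t,v}\}\mid x\in a,\ v\in\dom e,\ \varphi(\vec f(x),e(v))\}.\]
This set is stationary on $\supp a\cup\{t\}$, as we see by adding $t$ to the finite set $p$. So $a'$ is a condition below $a$, and the function $g(y)=e(y(t))$ satisfies $\varphi(\vec f(y),g(y))$ for all $y\in a'$. By density, some such $a'$ is in $H$.
\end{proof}

\section{Catching dense sets}
Fix a second supercompact cardinal $\mu>\delta$. A \textit{position} is a triple $(X,a,x)$ where $X$ is countable, $a\in\QQ\cap X$, $x\in a$, and $\dom x=X\cap\supp a$. A position $(Y,b,y)$ \textit{extends} it if $X\subseteq Y$, $b\leq a$, and $y\restriction\supp a=x$.

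\begin{lemma}\label{lem:catch}
Let $\lambda>\mu$ be correct and of cofinality $\mu$. Let $(X,a,x)$ be a position with $\delta,\mu\in X\prec V_\lambda$, and let $D\in X$ be dense in $\QQ$. Then $(X,a,x)$ has an extension $(Y,b,y)$ with $Y\prec V_\lambda$ and $b\in D$.
\end{lemma}
\begin{proof}
We first solve the problem in $V_\mu$. Let $c$ be the set of points $z$ on $V_\mu$, vanishing off $\supp a$, for which $(\dom z,a,z\restriction\supp a)$ is a position having no extension $(Y,b,y)$ with $Y\prec V_\mu$ and $b\in D$.

Suppose that $c$ is stationary on $V_\mu$, and let $j\colon V_\theta\to N$ be an embedding for $\delta$ with $\theta>\lambda$. Then $c$ is a condition of $j(\QQ)$ below $a=j(a)$, so there is $b\leq c$ in $j(D)$. Since $b$ is stationary in $N$, we can find there a countable $Z\prec j(V_{\mu+\omega})$ containing $b$, $j(V_\mu)$ and $j\restriction V_\mu$, and some $y\in b$ with $\dom y=Z\cap\supp b$. Then $z=y\restriction V_\mu$ is in $c$. Its domain is the countable set $Z\cap V_\mu$, so
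\[j(\dom z)=j``\dom z\subseteq Z\cap j(V_\mu)\prec j(V_\mu).\]
Also, $j$ fixes $z\restriction\supp a\in V_\delta$. Thus in $N$ the position $(Z\cap j(V_\mu),b,y)$ witnesses that $j(z)\notin j(c)$, a contradiction.

So $c$ is not stationary on $V_\mu$. As $c\in X$, Lemma~\ref{lem:stat}(1) shows that no point of $c$ has domain $X\cap V_\mu$. Therefore $(X\cap V_\mu,a,x)$ has an extension $(Y_0,b,y)$ with $Y_0\prec V_\mu$ and $b\in D$. Let
\[Y=\{f(u)\mid f\in X\text{ is a function},\ \dom f\in V_\mu,\ u\in Y_0\cap\dom f\}.\]
This set is countable. Constant functions show that $X\subseteq Y$, and the identity on $V_\delta$ shows that $Y_0\cap V_\delta\subseteq Y$. Conversely, if $f(u)\in V_\delta$ with $f,u$ as above, then $f(u)\in Y_0$, because $f\cap(\dom f\times V_\delta)\in X\cap V_\mu\subseteq Y_0$. Hence $Y\cap V_\delta=Y_0\cap V_\delta$, and $(Y,b,y)$ is a position extending $(X,a,x)$.

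It remains to verify the Tarski--Vaught criterion for $Y$. Taking products of functions, we see that $Y$ is closed under ordered pairs, so one parameter is enough. Suppose that $V_\lambda\models\exists w\,\varphi(f(u),w)$, with $f,u$ as above. Lemma~\ref{lem:small}(2), applied to $\mu$, gives a function $e$ into $V_\lambda$, with $\dom e\in V_\mu$, whose range contains a witness for every $u'\in\dom f$ that has one. By Lemma~\ref{lem:small}(1) and the cofinality of $\lambda$ we have $e\in V_\lambda$, so we may take $e\in X$. Now
\[\{\tup{u',v}\in\dom f\times\dom e\mid V_\lambda\models\varphi(f(u'),e(v))\}\]
belongs to $X\cap V_\mu\subseteq Y_0$ and has $u$ in its domain. Since $Y_0\prec V_\mu$, it contains $\tup{u,v}$ for some $v\in Y_0$, and $e(v)\in Y$ is the required witness.
\end{proof}

For $a\in\QQ$, let $a^*$ be the set of points $x$ on $V_{\delta+1}$, with values in $V_\delta$, for which there is a sequence $a=a_0\geq a_1\geq\cdots$ in $\QQ\cap\dom x$ such that $x\in^*a_n$ for all $n$, and every dense $D\subseteq\QQ$ with $D\in\dom x$ contains some $a_n$.

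\begin{lemma}\label{lem:star}
For every $a\in\QQ$, the set $a^*$ is stationary on $V_{\delta+1}$.
\end{lemma}
\begin{proof}
Given $T$ and $p$, take a correct $\lambda>\mu$ of cofinality $\mu$ with $T\in V_\lambda$. Since $a$ is stationary, there is a position $(X_0,a,x_0)$ with $p\cup\{T,\delta,\mu\}\subseteq X_0\prec V_\lambda$. By Lemma~\ref{lem:catch}, $\DC$ and bookkeeping, there are successive extensions $(X_n,a_n,x_n)$, with $X_n\prec V_\lambda$, such that every dense set in $X=\bigcup_nX_n$ contains some $a_n$. Extend $\bigcup_nx_n$ by zeros to a point $x$ with domain $X\cap V_{\delta+1}$.

For $m\geq n$ we have $x_m\restriction\supp a_n=x_n$, and hence $X_m\cap\supp a_n=\dom x_n$. It follows that $x\restriction\supp a_n=x_n\in a_n$, so $x\in a^*$. The model $X\cap T$ and the point $x$ are as required.
\end{proof}

\begin{lemma}\label{lem:reflect}
Let $H\subseteq\QQ$ be $V$-generic and let $\tup{D_n\mid n<\omega}\in V$ be a sequence of dense sets. Then for some $\kappa<\delta$, the set $H\cap V_\kappa$ is a $V$-generic filter on $\QQ\cap V_\kappa$ which meets every $D_n$.
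\end{lemma}
\begin{proof}
For every $a\in\QQ$ there are $\kappa<\delta$ and $b\leq a$ such that
\begin{enumerate}
\item $(V_\kappa;\in,\QQ\cap V_\kappa,D_n\cap V_\kappa)_{n<\omega}\prec(V_\delta;\in,\QQ,D_n)_{n<\omega}$;
\item $\supp b=V_{\kappa+1}$, and whenever $y\in b$ and $E\in\dom y$ is dense in $\QQ\cap V_\kappa$, there is $c\in E\cap\dom y$ with $y\in^*c$.
\end{enumerate}
Indeed, if $j\colon V_\theta\to N$ is an embedding for $\delta$, then $a^*\in j(\QQ)$ by Lemma~\ref{lem:star}, and the image of this statement is witnessed in $N$ by $\kappa=\delta$ and $b=a^*$.

Take such $\kappa$ and $b$ with $b\in H$, and let $E\in V$ be dense in $\QQ\cap V_\kappa$. By (A2), $E\in\dom y$ a.e. By (2) and (A4), there is a single $c\in E$ with $y\in^*c$ a.e., and $c\in H$ by (A1). So $H\cap V_\kappa$ meets every dense subset of $\QQ\cap V_\kappa$. By (1), these include the sets $D_n\cap V_\kappa$, and any two members of $H\cap V_\kappa$ are compatible in $\QQ\cap V_\kappa$. Being also upward closed, $H\cap V_\kappa$ is a generic filter.
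\end{proof}

\section{Solovay extensions}
We shall compare the towers of two different models through a Levy collapse. This part of the argument uses no choice. Let $\delta$ be supercompact, and call a filter \textit{small} if it is $V$-generic for a forcing in $V_\delta$.

\begin{definition}
A set-generic extension $W$ of $V$ is a \textit{$\delta$-Solovay extension} if every member of $V_\delta$ is countable in $W$, and every $\omega$-sequence of ordinals in $W$ lies in $V[h]$ for some small $h\in W$.
\end{definition}

For $\alpha\leq\delta$, let $\LL_\alpha\in V$ be the finite support product of the trees $V_\xi^{<\omega}$ for $0<\xi<\alpha$. It is weakly homogeneous, since finitely many transpositions of values make any two conditions compatible.

We use the standard fact about quotient forcing (see \cite{Grigorieff}): if $h\subseteq\PP$ and $k\in V[h]$ are $V$-generic filters, then a final part $\{r\in h\mid r\leq r_0\}$ of $h$ is $V[k]$-generic for a suborder $\PP'\in V[k]$ of $\PP$ with maximum $r_0$.\footnote{Here is a proof in $\ZF$. Work below some $r_0\in h$ forcing that $\dot k$ is generic. Let $K_r$ be the upward closed set $\{l\mid r\nVdash l\notin\dot k\}$, and let $\PP'=\{r\mid k\subseteq K_r\}\supseteq h$. Suppose that $l_0\in k$ forces that $\dot D$ is dense in $\dot\PP'$, and that $r\forces l_0\in\dot k$. As $r$ forces that the generic filter $\dot k$ is contained in $K_r$, some $l\leq l_0$ has all its extensions in $K_r$, and so $l\forces r\in\dot\PP'$. Take $l'\leq l$ and $r'\leq r$ with $l'\forces r'\in\dot D$. Then $l'\in K_{r'}$, so some extension of $r'$ forces $l'\in\dot k$, and hence that $\dot h$ meets $\dot D^{\dot k}$.}

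\begin{lemma}[$\ZF$]\label{lem:solovay}
If $W$ is a $\delta$-Solovay extension of $V$ and $\vec r\in\RR^V$, then $\cC^W\models\varphi(\vec r)$ if and only if $\LL_\delta$ forces over $V$ that $\cC\models\varphi(\vec r)$.
\end{lemma}
\begin{proof}
Force over $W$ with the set of all $k\in W$ which are $V$-generic for some $\LL_\alpha$, $\alpha<\delta$, ordered by reverse inclusion. Let $K$ be the union of the generic filter. By homogeneity, it suffices to show that $K$ is $V$-generic for $\LL_\delta$, and that $V[K]$ and $W$ have the same $\omega$-sequences of ordinals.

Note that if $h\in W$ is small and $\gamma<\delta$, then the subsets of $V_\gamma$ lying in $V[h]$ have names in a single member of $V_\delta$, so they form a countable set in $W$. Thus for any forcing in $V[h]$ whose conditions lie in $V_\gamma$, there are $V[h]$-generic filters in $W$ through every condition. In the next two paragraphs $k\subseteq\LL_\alpha$ is an arbitrary condition.

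\textit{The filter $K$ is generic.} If $D\in V$ is dense in $\LL_\delta$, then there is $p\in D$ with $p\restriction\alpha\in k$. Take $\gamma\in(\alpha,\delta)$ with $p\in\LL_\gamma$. A $V[k]$-generic filter on the coordinates in $[\alpha,\gamma)$, through the rest of $p$, extends $k$ to a condition containing $p$.

\textit{Every $s\colon\omega\to\Ord$ in $W$ is in $V[K]$.} A real of $W$ codes $(V_{\alpha+\omega};\in,k)$, so there is a small $h\subseteq\PP$ in $W$ with $k,s\in V[h]$. Passing to a final part, we may assume that $h$ is $V[k]$-generic for $\PP'$ as above. Take $\gamma\in(\alpha,\delta)$ with $\PP\subseteq V_\gamma$. In $V[k]$ define $\pi\colon V_\gamma^{<\omega}\to\PP'$ by letting $\pi(\varnothing)=r_0$, and
\[\pi(t^\frown v)=\begin{cases}v&\text{if }v\in\PP'\text{ and }v\leq\pi(t),\\ \pi(t)&\text{otherwise.}\end{cases}\]
This is a projection: it preserves order, and every $v\leq\pi(t)$ equals $\pi(t^\frown v)$. Let $g\in W$ be $V[h]$-generic for $\pi^{-1}(h)$. Then $g$ is $V[k]$-generic for $V_\gamma^{<\omega}$, and $\pi``g$ generates $h$. Put $g$ at coordinate $\gamma$, and fill the coordinates in $[\alpha,\gamma)$ generically over $V[k][g]$. This gives a condition $k'\supseteq k$ with $s\in V[k']$.

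\textit{Every $s\colon\omega\to\Ord$ in $V[K]$ is in $W$.} Let $\dot s$ be a name for $s$ which is forced to be an $\omega$-sequence of ordinals. By Lemma~\ref{lem:small}(1), for each $\alpha<\delta$ there is a least $\alpha'\in(\alpha,\delta)$ such that, for all $n$, every $p\in\LL_\alpha$ has an extension in $\LL_{\alpha'}$ deciding $\dot s(n)$. Take a non-zero $\gamma<\delta$ closed under $\alpha\mapsto\alpha'$. Then $K\cap\LL_\gamma$ decides every $\dot s(n)$, and it belongs to $W$.
\end{proof}

\section{Generic absoluteness for the Chang model}
\begin{lemma}[$\ZF+\DC$]\label{lem:embedding}
Let $\delta<\mu$ be supercompact and let $H\subseteq\QQ$ be $V$-generic. Then $V[H]$ is a $\delta$-Solovay extension of $V$, and there is an elementary embedding $\cC^V\to\cC^{V[H]}$ which fixes every real.
\end{lemma}
\begin{proof}
\textit{The ultrapower is well-founded.} Otherwise some $a$ forces that $\dot S$ is a non-empty subset of $\Ult$ with no minimal element. Let $R$ be the set of pairs $\tup{b,f}$ such that $b\leq a$, $b\leq\dom f$, and $b\forces\check f\in\dot S$. Then $\dom R$ is dense below $a$. Moreover, if $\tup{b,f}\in R$, then for densely many $b'\leq b$ there is $g$ such that $\tup{b',g}\in R$ and $g(y)\in f(y)$ for all $y\in b'$.

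By Lemma~\ref{lem:star} there are a large limit $\lambda$, a countable $X\prec V_\lambda$ containing $\QQ$ and $R$, and $x\in a^*$ with $\dom x=X\cap V_{\delta+1}$. Let $\tup{a_n\mid n<\omega}$ witness that $x\in a^*$. This decreasing sequence of members of $X$ meets every dense set in $X$. So we can recursively find $n_k<\omega$ and $f_k\in X$ such that $\tup{a_{n_k},f_k}\in R$, $a_{n_{k+1}}\leq a_{n_k}$, and $f_{k+1}(y)\in f_k(y)$ for all $y\in a_{n_{k+1}}$. Since $x\in^*a_n$ for all $n$, we get $f_{k+1}(x)\in f_k(x)$ for all $k$, which is impossible.

Membership in $\Ult$ is also set-like, since every element of $f$ is equal a.e.\ to a function from a condition into $\bigcup\ran f$. Let $M\subseteq V[H]$ be the transitive collapse of $\Ult$, and write $[f]$ for the image of $f$. By Lemma~\ref{lem:los}, the constant functions give an elementary embedding $i\colon V\to M$. In particular $M$ contains all the ordinals, and $i$ fixes every real.

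\textit{Every $A\in V_\delta$ is countable in $V[H]$.} Take $b\in H$ with $A\subseteq\supp b$, and let $d(y)=\dom y$ for $y\in b$. By Lemma~\ref{lem:los}, $[d]$ is countable in $M$, and by (A2), $i$ injects $A$ into $[d]$.

\textit{Every $s\colon\omega\to\Ord$ in $V[H]$ lies in $M$, and in $V[h]$ for a small $h\in V[H]$.} Let $\dot s$ be a name for $s$ which is forced to be an $\omega$-sequence of ordinals. Let $D_n$ be the dense set of conditions $c$ for which there are an ordinal $\xi$ and a function $f$ with domain $c$ such that
\[c\forces\dot s(n)=\xi\text{ and }[f]=\tup{n,\xi}.\]
Take $\kappa$ as in Lemma~\ref{lem:reflect}. Then $H\cap V_\kappa$ is small and decides every $\dot s(n)$, so $s\in V[H\cap V_\kappa]$.

For each $n$ and $c\in D_n\cap V_\kappa$, consider the set of $f$ of least rank witnessing that $c\in D_n$. Let $e\in V$ be given by Lemma~\ref{lem:small}(2) for this family. As $H\cap V_\kappa$ meets every $D_n$,
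\[s=\{[f]\mid f\in\ran e,\ \dom f\in H\}.\]
Take $b\in H$ with $V_\kappa\cup\dom e\subseteq\supp b$, and for $y\in b$ let
\[g(y)=\{f(y)\mid f\in e``\dom y,\ y\in^*\dom f\}.\]
By (A1) and (A2), $s\subseteq[g]$. Conversely, suppose that $[f']\in[g]$. By (A4) there is a single $f=e(u)$ such that $y\in^*\dom f$ and $f'(y)=f(y)$ a.e. Then $\dom f\in H$ and $[f']=[f]\in s$. Hence $s=[g]\in M$.

We have shown that $V[H]$ is a $\delta$-Solovay extension and that $\cC^M=\cC^{V[H]}$. So $i\restriction\cC^V$ is the required embedding.
\end{proof}

We can now prove the absoluteness theorem.

\begin{theorem}[$\ZF+\DC$]\label{thm:main}
Let $\delta<\mu$ be supercompact, let $\PP\in V_\delta$, and let $G\subseteq\PP$ be a $V$-generic filter with $V[G]\models\DC$. Then
\[(\cC^V;\in,r)_{r\in\RR^V}\equiv(\cC^{V[G]};\in,r)_{r\in\RR^V}.\]
In particular, if there is a proper class of supercompact cardinals, this holds for every set-generic extension satisfying $\DC$.
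\end{theorem}
\begin{proof}
By Lemma~\ref{lem:LS}, $\delta$ and $\mu$ are supercompact in $V[G]$. Applying Lemma~\ref{lem:embedding} in $V$ and in $V[G]$, we obtain $\delta$-Solovay extensions $W$ of $V$ and $W'$ of $V[G]$, and elementary embeddings $\cC^V\to\cC^W$ and $\cC^{V[G]}\to\cC^{W'}$ which fix the reals.

Now $W'$ is also a $\delta$-Solovay extension of $V$. Indeed, $V_\delta\subseteq V[G]_\delta$, and if $h$ is $V[G]$-generic for a forcing in $V[G]_\delta=V_\delta[G]$, then $G\ast h$ is $V$-generic for a two-step iteration in $V_\delta$. By Lemma~\ref{lem:solovay}, $\cC^W$ and $\cC^{W'}$ satisfy the same formulas with parameters in $\RR^V$. Therefore so do $\cC^V$ and $\cC^{V[G]}$.
\end{proof}

Every tail of the ordinals is a closed unbounded class, defined from a parameter by a bounded formula. So the hypothesis of either Theorem~8.5 or Theorem~8.6 in \cite{AK} gives a proper class of supercompact cardinals, and both theorems follow from Theorem~\ref{thm:main}.

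\section{Some closing remarks}
Asper\'o and Karagila go on to deduce a version for symmetric extensions (Theorem~9.1 in \cite{AK}). Their deduction works under the weaker hypothesis as well.

\begin{corollary}[$\ZF+\DC$]
Assume that there is a proper class of supercompact cardinals. Let $U\subseteq V[G]$ be a symmetric extension of $V$ given by a set-generic filter $G$, and suppose that $U$ and $V[G]$ satisfy $\DC$. Then $(\cC^V;\in,r)_{r\in\RR^V}\equiv(\cC^U;\in,r)_{r\in\RR^V}$.
\end{corollary}
\begin{proof}
The proof of Lemma~\ref{lem:LS} applies to a symmetric system in $V_\delta$ if all names are taken to be hereditarily symmetric, since the name obtained from $F$ is fixed by every automorphism in the system which fixes $\dot f$.\footnote{See \cite{DGK} for more on the preservation of supercompactness in symmetric extensions.} So $U$ has a proper class of supercompact cardinals. By Grigorieff \cite{Grigorieff}, $V[G]$ is a set-generic extension of $U$. Now apply Theorem~\ref{thm:main} to $V\subseteq V[G]$ and to $U\subseteq V[G]$.
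\end{proof}

The cardinal $\mu$ entered the construction only through Lemma~\ref{lem:small}, which replaced Skolem functions at the end of the proof of Lemma~\ref{lem:catch}. In $\ZFC$ any inaccessible cardinal above $\delta$ would serve. This suggests a local form of a problem raised in \cite{AK}.

\begin{question}
Does Theorem~\ref{thm:main} hold for $\PP\in V_\delta$ if we assume only that $\delta$ is supercompact?
\end{question}

\begin{thebibliography}{99}
\bibitem{AK} D.~Asper\'o and A.~Karagila, \emph{Dependent choice, properness, and generic absoluteness}, Rev. Symb. Log. \textbf{14} (2021), 225--249. Numbering follows arXiv:1806.04077.
\bibitem{BagariaBosch} J.~Bagaria and R.~Bosch, \emph{Solovay models and forcing extensions}, J. Symbolic Logic \textbf{69} (2004), 742--766.
\bibitem{DGK} H.~Duncan, G.~Goldberg, and A.~Karagila, \emph{Large cardinals, small violations of choice}, arXiv:2611.05140.
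\bibitem{FMS} M.~Foreman, M.~Magidor, and S.~Shelah, \emph{Martin's maximum, saturated ideals, and non-regular ultrafilters. Part~I}, Ann. of Math. (2) \textbf{127} (1988), 1--47.
\bibitem{Grigorieff} S.~Grigorieff, \emph{Intermediate submodels and generic extensions in set theory}, Ann. of Math. (2) \textbf{101} (1975), 447--490.
\bibitem{Larson} P.~B. Larson, \emph{The stationary tower: notes on a course by W.~Hugh Woodin}, University Lecture Series, vol.~32, American Mathematical Society, 2004.
\bibitem{LevySolovay} A.~Levy and R.~M. Solovay, \emph{Measurable cardinals and the continuum hypothesis}, Israel J. Math. \textbf{5} (1967), 234--248.
\bibitem{Schlutzenberg} F.~Schlutzenberg, \emph{Extenders under ZF and constructibility of rank-to-rank embeddings}, arXiv:2006.10574.
\bibitem{Spector} M.~Spector, \emph{Ultrapowers without the axiom of choice}, J. Symbolic Logic \textbf{53} (1988), 1208--1219.
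\bibitem{Usuba:LS} T.~Usuba, \emph{Choiceless L\"owenheim--Skolem property and uniform definability of grounds}, arXiv:1904.00895.
\bibitem{Usuba:note} T.~Usuba, \emph{A note on L\"owenheim--Skolem cardinals}, arXiv:2004.01515.
\bibitem{Usuba:Los} T.~Usuba, \emph{Variants of {\L}o\'s's Theorem}, arXiv:2501.14990.
\bibitem{Woodin:1988} W.~H. Woodin, \emph{Supercompact cardinals, sets of reals, and weakly homogeneous trees}, Proc. Nat. Acad. Sci. U.S.A. \textbf{85} (1988), 6587--6591.
\bibitem{Woodin:2010} W.~H. Woodin, \emph{Suitable extender models~I}, J. Math. Log. \textbf{10} (2010), 101--339.
\end{thebibliography}
\end{document}
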